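\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,bm}
\newenvironment{sciabstract}{\begin{quote}\bf}{\end{quote}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Chain connectivity and the continuity of the nematic transition in three-dimensional polymer networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
Deuterium NMR indicates that local order appears continuously in polydomain nematic elastomers, and this has been linked to the Aizenman-Wehr theorem. That theorem does not restrict latent heat or scalar order in three dimensions. We prove a three-dimensional theorem for lattice models of polymer networks. If the couplings differ, however slightly, from one infinitely long chain to another, then the NMR order parameter and the energy are continuous in temperature. This holds for every bounded finite-range interaction, all chain conformations, and arbitrarily weak random anisotropy. For ideal chains of $\bm N$ monomers any jump is at most of order $\bm{N^{-1/4}\log N}$. For identical infinite chains placed at random, there is no first-order line whose temperature depends on concentration.
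\end{sciabstract}

\section*{Introduction}

Whether a discontinuous transition survives frozen disorder depends on a competition between two energies. A domain of size $L$ costs $L^{d-1}$ in interface energy and can gain $L^{d/2}$ from independent impurities \cite{im,iw}. Aizenman and Wehr turned this comparison into a theorem \cite{aw}. For $d\le2$, the observable conjugate to independent disorder cannot jump. For $d=3,4$ their result concerns only the breaking of a continuous symmetry. Quantum \cite{agl} and quantitative \cite{dhp} versions have the same limits on dimension, and recent extensions such as \cite{hardcore} are also planar.

The restriction is real. In three dimensions the Ising discontinuity survives a weak random field \cite{bk,dz}, and simulations of the weakly diluted Potts model find a latent heat \cite{fern}. Correlated disorder is more effective \cite{wh}, and domain arguments suggest that correlations decaying no faster than $r^{-2}$ destroy phase coexistence \cite{natt}. We know of no published general theorem of this kind.

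Nematic elastomers make the question concrete. Feio, Figueirinhas, Tajbakhsh and Terentjev \cite{feio} measured the local order parameter of a polydomain network by NMR. They found no jump, fitted $S\propto|T-T_c|^{0.22}$, and proposed the Aizenman-Wehr effect as the cause. Existing theory is approximate or numerical. A replica calculation removes the jump only above a threshold in disorder strength \cite{pt}, and lattice simulations show a broadened transition \cite{sr}.

Here we prove continuity in three dimensions with no threshold, when some of the disorder is shared along each chain. The reason is geometric. An infinite chain that meets a cube must cross its surface, so at most $6L^2$ chains fill the $L^3$ sites. Chain-to-chain differences then produce energy fluctuations of order at least $L^3/\sqrt{L^2}=L^2$, which is the interface cost. Three dimensions is thus marginal for chains of any shape, as two dimensions is for point impurities.

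There are three results. Theorem 1 gives continuity of the energy and of the NMR order parameter. The latter is a two-replica quantity, which the usual rounding theorems do not address. Theorem 2 bounds the critical exponents and the residual jump for finite chains. Theorem 3 treats blends, and gels in which all chains are chemically identical.

Comparing a shift of the disorder in a cube with a surface bound is the idea of \cite{aw}, developed in \cite{dhp}. Pricing the shift by its statistical cost follows \cite{ccfs,gt}. Straight parallel chains give columnar disorder, whose quantum counterpart is covered by \cite{agl}.

\section*{Network model and NMR analysis}

Each site $x\in\mathbb Z^3$ carries a mesogen with unit axis $\bm n_x$ and tensor $Q_x=\bm n_x\bm n_x-\frac13I$. We write $A{:}B={\rm tr}\,AB$, so that $|Q_x|^2=\frac23$. The lattice is partitioned into chains, each a linear or branched set connected by nearest-neighbor steps. The partition is quenched and has a translation-invariant law. With $c(x)$ the chain containing $x$, the Hamiltonian is
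\begin{equation}
H=-\sum_x\big[J_{c(x)}\Phi_x+\gamma_{c(x)}\,\xi_x{:}Q_x\big].
\label{H}
\end{equation}
Here $\Phi_x$ is the translate of a fixed measurable function of the orientations in the cube of radius $R$ about $x$, with $|\Phi_x|\le1$. The random anisotropies $\xi_x$ are independent standard Gaussian traceless symmetric tensors. The chains differ through
\[
J_c=J(1+\eps\eta_c),\qquad \gamma_c=\gamma(1+\eps\eta'_c),\qquad J,\gamma>0,\quad 0<\eps\le\tfrac12 .
\]
The $\eta_c,\eta'_c$ have a common $C^2$ density $\rho$ that vanishes outside $[-1,1]$. They are independent of each other, of the $\xi_x$ and of the partition.

The Lebwohl-Lasher interaction is one example. Another is $\Phi_x=\frac13\sum_{i=1}^3(\bm n_x\cdot\bm n_{x+e_i})^{2k}$ with large $k$, for which the pure model is proved to have a latent heat \cite{ves}.

Let $m_L$ be the number of chains meeting the cube $\Lambda_L=\{1,\dots,L\}^3$. Each of them either touches the outermost layer or lies inside. If all chains have at least $N$ monomers, then
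\begin{equation}
m_L\le 6L^2+L^3/N .
\label{count}
\end{equation}

We use thermal averages $\langle\cdot\rangle$ in $\Lambda_L$ at $\beta=1/k_BT$, and write $\E$ for the disorder average. The boundary is either free or frozen in a non-random configuration. The observables are
\[
U_L=L^{-3}\,\E\langle H\rangle,\qquad
S_L^2=\tfrac32L^{-3}\sum_{x\in\Lambda_L}\E\,|\langle Q_x\rangle|^2 .
\]
The second is what NMR measures under fast motion. The splitting at $x$ is proportional to $\bm b\cdot\langle Q_x\rangle\bm b$, where $\bm b$ is the field direction, and the powder average of its square is $\frac2{15}|\langle Q_x\rangle|^2$. So $S_L^2$ is the normalized second moment of the spectrum. For uniaxial order of uniform magnitude $S$, as assumed in \cite{feio}, it equals $S^2$. We do not need that assumption.

Let $G(\beta)$ be the set of all limit points of $(U_L,S_L^2)$ at $\beta_L\to\beta$, $L\to\infty$, over all such boundary conditions. We call its diameter the \emph{jump} at $\beta$. If the jump vanishes at every $\beta$, both observables have limits that are continuous in $\beta$ and independent of the boundary.

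Both observables derive from one convex function. For $t=(t_1,t_2,t_3)$ define effective couplings
\[
K_c=t_1J_c,\qquad \lambda_c=t_2\gamma_c+t_3/\gamma_c .
\]
For a finite set $W$ let
\[
P_W(t)=\log\int\exp\sum_{x\in W}\big[K_{c(x)}\Phi_x+\lambda_{c(x)}\xi_x{:}Q_x\big]\,d\bm n .
\]
A free boundary means that we keep only those $\Phi_x$ whose cube of dependence lies in $W$. Put $\pi_L=P_{\Lambda_L}/L^3$ and $p_L=\E\pi_L$. These are convex in $t$, and the physical line is $t=(\beta,\beta,0)$. For bounded $t$ there is a constant $B$ such that, for any cube $\Lambda\subset W$ of side $L$,
\begin{equation}
|P_W-P_\Lambda-P_{W\setminus\Lambda}|\le BL^2,
\qquad |p_L-p|\le B/L ,
\label{cut}
\end{equation}
where $p=\lim p_L$ (see Methods). A frozen boundary gives the same limit.

On the physical line, Gaussian integration by parts gives
\[
\E_\xi\,\xi_x{:}\langle Q_x\rangle=\beta\gamma_{c(x)}\,\E_\xi\big(\tfrac23-|\langle Q_x\rangle|^2\big).
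\]
The factor $1/\gamma_c$ in $\lambda_c$ cancels this $\gamma_c$, so
\begin{equation}
U_L=-(\partial_1+\partial_2)p_L,\qquad S_L^2=1-\frac{3}{2\beta}\,\partial_3p_L .
\label{obs}
\end{equation}
For a convergent sequence of convex functions, limits of gradients are subgradients of the limit. Every point of $G(\beta)$ therefore comes, through (\ref{obs}), from a subgradient of $p$ at $(\beta,\beta,0)$.

The analysis rests on two lemmas, proved in Methods. The first says that a kink of $p$ is visible in a finite cube within a window of width of order $1/L$, at a position that does not depend on the sample.

It applies to any log-weight $\sum_x[K_x(s)\Phi_x+V_x(s,\bm n_x)]$ that is affine in a real parameter $s$. The random coefficients must have a translation-invariant law, with $K_x$ bounded and $\sup|V_x|$ of finite mean for $s$ near $0$. The bounds (\ref{cut}) hold in this generality. Define the change of slope across a window centered at $u$,
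\[
\kappa_L(u,s)=\frac{\pi_L(u+s)+\pi_L(u-s)-2\pi_L(u)}{s}\ \ge0 ,
\]
and, for fixed $\tau>0$,
\[
X_L(u)=\big[\kappa_L(u,L^{-1/2})-\kappa_L(u,\tau/L)-4B/\tau\big]_+ .
\]

\medskip\noindent\textbf{Lemma 1.} \emph{$\E X_L(0)\to0$ as $L\to\infty$.}\medskip

The second lemma measures how hard it is to detect a change of $t$ from the effective couplings of $m$ chains. Let $r_t$ be the density of $(K_c,\lambda_c)$. Fix a compact interval $I\subset(0,\infty)$ of values of $\beta$. Below, $C$ may depend on $I,R,J,\gamma,\rho$, but not on $\eps$.

\medskip\noindent\textbf{Lemma 2.} \emph{In a convex neighborhood $\mathcal U$ of $\{(\beta,\beta,0):\beta\in I\}$, independent of $\eps$,}
\begin{equation}
\int|\nabla_t\, r_t^{\otimes m}|\le C\sqrt m/\eps,\qquad
\int|\nabla_t^2\, r_t^{\otimes m}|\le Cm/\eps^2 .
\label{info}
\end{equation}
\emph{For fixed $t\in\mathcal U$ and $h\in\mathbb R^3$, the laws $r_{t+h/\sqrt m}^{\otimes m}$ are contiguous to $r_t^{\otimes m}$. That is, events whose probability tends to zero under the latter also do so under the former. The events may involve further independent variables with a common law.}

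\section*{Nematic-isotropic transition}

We begin with arbitrary conformations.

\medskip\noindent\textbf{Theorem 1.} \emph{If all chains are infinite, the jump vanishes at every $\beta>0$. The NMR order parameter and the energy are thus continuous in temperature, and there is no latent heat. If all chains have at least $N$ monomers, the largest jump on $I$ tends to zero as $N\to\infty$, uniformly over the law of the partition.}\medskip

\noindent\emph{Proof.} For the first claim we use only $m_L\le6L^2$. Restrict $t$ to a line $t^0+sv$, where $t^0=(\beta,\beta,0)$ and $v$ is a coordinate vector. Suppose that $D=p'(0+)-p'(0-)>0$. Set $\tau=8B/D$, fix an integer $j\ge0$, and let $u=2j\tau/L$. We show that the kink must also appear at $u$.

The quantity $X_L(0)$ is a function of the partition, the $\xi_x$, and the effective couplings at $t^0$ of the chains meeting $\Lambda_L$. Indeed, those couplings determine $(J_c,\gamma_c)$. Adding dummy chains, we may take exactly $6L^2$ pairs of couplings. By Lemma 1 this function tends to zero in probability when the pairs have law $r_{t^0}$. By Lemma 2 it also does so when they have law $r_{t^0+uv}$.

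Evaluate it on the true couplings at $t^0+uv$. This amounts to replacing $(J_c,\gamma_c)$ by values $(\tilde J_c,\tilde\gamma_c)$ that differ from them by $O(u)$. The couplings built from the new values at $t^0+sv$ agree with the true couplings at $t^0+(u+s)v$ up to $O(|s|u)$. The function therefore equals $X_L(u)+O(u\Gamma_L)$, where
\[
\Gamma_L=C\Big(1+L^{-3}\sum_{x\in\Lambda_L}|\xi_x|\Big)
\]
is a Lipschitz constant of $\pi_L$. Hence $X_L(u)\to0$ in probability. Since $X_L(u)\le2\Gamma_L$ and $\E\Gamma_L^2$ is bounded, $\E X_L(u)\to0$.

By (\ref{cut}) and the Lipschitz continuity of $p$, we have $\E\kappa_L(u,L^{-1/2})\to D$. It follows that
\[
\liminf_{L\to\infty}\E\,\kappa_L(2j\tau/L,\tau/L)\ge D-4B/\tau=D/2\qquad\text{for every }j .
\]
These windows do not overlap. By convexity, the sum of their slope changes over $j=0,\dots,k-1$ is at most $2\Gamma_L$. Thus $kD/2\le2\E\Gamma_L\le C$ for every $k$, which is impossible. All partial derivatives of the convex function $p$ therefore exist at $t^0$. Its subgradient there is unique, and the jump vanishes.

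For the second claim, suppose that jumps of size at least $D>0$ occur at $\beta_i\to\beta$ for partitions with $N_i\to\infty$. A cube has finitely many partitions. Along a subsequence, the laws of their restrictions to every cube therefore converge, to a translation-invariant law. By (\ref{count}) the limit satisfies $m_L\le6L^2$, so its function $p$ is differentiable at $(\beta,\beta,0)$ by the first part. Each $p_L^{(i)}$ converges to $p_L$, and then $p^{(i)}\to p$ by (\ref{cut}). All subgradients of $p^{(i)}$ at $(\beta_i,\beta_i,0)$ thus converge to the same vector, a contradiction. $\square$\medskip

The continuity does not come from averaging over samples with different transition temperatures. If the partition is ergodic and each chain has zero density, then $\pi_L\to p$ in probability (see Methods), so individual samples have no latent heat. Nor has the transition been washed away. The function $p$ differs from that of the pure model by $O(\eps+\gamma)$. By convexity, nearly all of the pure latent heat is released in a temperature window that shrinks as $\eps,\gamma\to0$.

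Coiled chains do better than the bound (\ref{count}). A chain of fractal dimension $3-a$ leaves about $L^{3-a}$ monomers in a cube that it visits, so $m_L$ grows like $L^a$ up to the coil size. We take this count as a hypothesis. Define the increasing functions
\[
\omega_a(y)=y^{2/a-1}\quad(1<a<2),\qquad \omega_1(y)=y\log(2+1/y).
\]

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that $\E m_L\le AL^a$ for $1\le L\le L_0$, where $1\le a<2$ and $1\le L_0\le\infty$. For $\beta,\beta'\in I$, $g\in G(\beta)$ and $g'\in G(\beta')$,}
\begin{equation}
|g-g'|\le\frac C\eps\,\omega_a\!\left(\frac{|\beta-\beta'|}{\eps}+L_0^{-a/2}\right).
\label{holder}
\end{equation}
\emph{Here $C$ may also depend on $a$ and $A$, but not on $\eps$ or $L_0$.}\medskip

\noindent\emph{Proof.} We use the dyadic summation familiar from Bernstein's inverse theorem in approximation theory. Let $\ell$ be the largest power of two not exceeding $L_0$, or any power of two if $L_0=\infty$. Write $p_\ell=p_1+\sum_kd_k$, with $d_k=p_{2^{k+1}}-p_{2^k}$.

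Split a cube $\Lambda$ of side $2^{k+1}$ into eight equal cubes $\Lambda^i$. Then $d_k$ is the mean of $(P_\Lambda-\sum_iP_{\Lambda^i})/|\Lambda|$, a variable bounded by $B2^{-k}$. It depends on $t$ only through the effective couplings of the chains meeting $\Lambda$. Condition on the partition and on the $\xi_x$, and let the $t$-derivatives act on the density of those couplings. By (\ref{info}),
\[
|\nabla d_k|\le C\eps^{-1}2^{-(1-a/2)k},\qquad
|\nabla^2d_k|\le C\eps^{-2}2^{(a-1)k}.
\]
The Hessian of $p_1$ is a single-site covariance and is bounded. For $t,t'\in\mathcal U$ with $|t-t'|=\eps y$, we obtain
\begin{equation}
|\nabla p_\ell(t)-\nabla p_\ell(t')|
\le C\eps y+\frac C\eps\sum_{k\ge0}\min\{y2^{(a-1)k},\,2^{-(1-a/2)k}\}
\le\frac C\eps\,\omega_a(y).
\label{smooth}
\end{equation}
For $y\le1$ the last step follows by splitting the sum at $2^k=y^{-2/a}$. For $y>1$ both the sum and $\eps y$ are bounded.

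Now let $z$ be a subgradient of $p$ at a physical point $t$, and let $v$ be a unit vector. By convexity, (\ref{cut}) and (\ref{smooth}),
\[
z\cdot v\le\frac{p(t+sv)-p(t)}{s}
\le\nabla p_\ell(t)\cdot v+\frac C\eps\,\omega_a(s/\eps)+\frac{2B}{\ell s}.
\]
Take $s=s_0\eps\ell^{-a/2}$, with a constant $s_0\le1$ small enough that $t+sv\in\mathcal U$. This gives $|z-\nabla p_\ell(t)|\le C\eps^{-1}\omega_a(\ell^{-a/2})$. Combining this with (\ref{smooth}) and (\ref{obs}) proves (\ref{holder}), after letting $\ell\to\infty$ if $L_0=\infty$. $\square$\medskip

Ideal chains of $N$ monomers correspond to $a=1$ and $L_0\sim N^{1/2}$. Their jump is at most $C\eps^{-1}N^{-1/4}\log N$.

For $L_0=\infty$, Theorem 2 restricts critical exponents. A singular contribution $|T-T_c|^\theta$ to $S^2$ or to the energy must have $\theta\ge2/a-1$. In particular the specific-heat exponent obeys $\alpha\le2-2/a$. The fit in \cite{feio} corresponds to $\theta=0.44$, which requires $a\ge2/1.44\approx1.39$. It cannot be the asymptotic law for infinitely long ideal chains in this model.

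We finally remove the continuous spread of couplings and the Gaussian anisotropy. Let $H=-\sum_x[J_x\Phi_x+V_x(\bm n_x)]$, with disorder of one of two kinds, each depending on a concentration $w$.

\emph{Blend.} The lattice is partitioned into infinite chains as before. Each chain independently belongs to one species with probability $w\in(0,1)$, and otherwise to a second species. The species determines $J_x$ and the law of $V_x$. Given the species, the $V_x$ are independent and uniformly bounded.

\emph{Gel.} All $J_x$ are equal. The chains form a Poisson process of intensity $w\mu$, with $w>0$. Here $\mu$ is a translation-invariant measure on unbounded nearest-neighbor paths, with finite mean number of monomers per site. Each monomer at $x$ adds $\gamma(\bm k\cdot\bm n_x)^2$ to $V_x$, where $\bm k$ is the direction of its next bond. Straight fibers and ideal random walks (random interlacements \cite{sz}) are examples.

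Let $p(\beta,w)$ be the limiting mean logarithm of the partition function per site. A latent heat is a kink of $p$ as a function of $\beta$.

\medskip\noindent\textbf{Theorem 3.} \emph{In both models, the set of $\beta$ at which there is a latent heat for at least one value of $w$ has Lebesgue measure zero. Consequently, any continuous line $T_{NI}(w)$ of transitions with latent heat is constant in $w$.}\medskip

\noindent\emph{Proof.} Restrict $\beta$ to $I$ and $w$ to a compact interval $I'$ of allowed values. Let $\mathbb P_w$ be the law of the disorder in $\Lambda_L$. The second moment of the likelihood ratio obeys
\[
\E_w\Big(\frac{d\mathbb P_{w'}}{d\mathbb P_w}\Big)^2\le
\begin{cases}
\big[1+(w-w')^2/(w(1-w))\big]^{6L^2}&\text{(blend)},\\
\exp[\mu_L(w-w')^2/w]&\text{(gel)}.
\end{cases}
\]
Here $\mu_L$ is the $\mu$-measure of the paths meeting $\Lambda_L$. They all touch its outermost layer, so $\mu_L\le CL^2$. By the Cauchy-Schwarz inequality, $\mathbb P_{w_L}$ is contiguous to $\mathbb P_w$ whenever $w_L-w=O(1/L)$.

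Changing $w$ converts or adds a mean density $O(|w-w'|)$ of monomers, so $p$ is Lipschitz in $w$. The Lipschitz constant of $\pi_L$ in $\beta$ is at most $\Gamma_L=\max|J_x|+L^{-3}\sum_x\sup|V_x|$. This is uniformly integrable, with mean at most some $M$.

Fix $D>0$ and $\sigma>0$, and set $\tau=8B/D$. Choose a grid of at most $|I'|L/\sigma+2$ points of $I'$, with spacing at most $\sigma/L$. Suppose that the slope of $p(\cdot,w)$ jumps by at least $D$ at $\beta$, and let $w_L$ be the grid point nearest to $w$.

Lemma 1, centered at $\beta$, gives $\E_wX_L(\beta)\to0$. Contiguity and uniform integrability give $\E_{w_L}X_L(\beta)\to0$. By (\ref{cut}) and the Lipschitz bound in $w$, $\liminf\E_{w_L}\kappa_L(\beta,L^{-1/2})\ge D$. For all large $L$, therefore, $\beta$ lies in
\[
E_L=\{\beta\in I:\ \E_{w'}\kappa_L(\beta,\tau/L)\ge D/4\ \text{ for some grid point }w'\}.
\]
On the other hand, $\kappa_L(\beta,s)\le\pi_L'(\beta+s)-\pi_L'(\beta-s)$, so $\int_I\kappa_L(\beta,s)\,d\beta\le4s\Gamma_L$. Markov's inequality yields
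\[
|E_L|\le\Big(\frac{|I'|L}{\sigma}+2\Big)\frac{16M\tau}{DL}.
\]
By Fatou's lemma, all such $\beta$ lie in a set of measure at most $16M\tau|I'|/(D\sigma)$. Let $\sigma\to\infty$, and then take a countable union over $D$, $I$ and $I'$. The range of a continuous line $T_{NI}(w)$ is an interval, and an interval of measure zero is a point. $\square$

\section*{Summary}

Disorder shared along infinite chains raises the marginal dimension for rounding from two to three. In the model (\ref{H}), the continuity of local order reported in \cite{feio} becomes a theorem, as does the absence of latent heat. It requires no threshold in disorder strength, no replica ansatz and no assumption that $S$ is uniform. For coiled chains it comes with a modulus of continuity, which bounds both the exponents and the jump left by a finite chain length.

The results have definite limits. They do not say that independent crosslink anisotropy alone removes the jump, and they do not establish a critical point or a diverging correlation length. Finite-range interactions are allowed, but the long-range elastic forces of a deformable network are not. Exact continuity requires infinite chains.

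The finite-length bound is useful only when $\eps$ is large compared with $N^{-1/4}\log N$. This calls for systematic differences between chains, such as composition drift or mixed batches, because independent monomer statistics give only $\eps\sim N^{-1/2}$. The bound gives no numerical information for the 60-unit backbones used in \cite{feio}. A direct test would be to measure the NMR jump in networks of long chains while varying the spread of chain compositions.

\section*{Methods}

\noindent\textbf{Thermodynamic limit.} Separating a cube $\Lambda$ of side $L$ from $W\setminus\Lambda$ deletes at most $C(R)L^2$ terms $K_x\Phi_x$ and no single-site terms. This proves the first bound in (\ref{cut}) with $B=C(R)\sup|K_x|$, even if the parameters vary from site to site. Freezing the boundary also changes only $O(L^2)$ such terms.

Removing the $k^3$ subcubes of $\Lambda_{kL}$ one at a time gives $|p_{kL}-p_L|\le B/L$. Comparing $p_L$ and $p_{L'}$ through $p_{LL'}$ shows that the sequence is Cauchy. Letting $k\to\infty$ gives the second bound.

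\medskip\noindent\textbf{Proof of Lemma 1.} Tile $W=\Lambda_{kL}$ by cubes $\Lambda^i$ of side $L$, and set the parameter to $s_0>0$ everywhere. Let $L^3a_i$ be the derivative of $P_W$ with respect to a change of the parameter in $\Lambda^i$ alone. The average of the $a_i$ is $\pi_{kL}'(s_0)$.

Such a change does not affect $P_{W\setminus\Lambda^i}$. Convexity and (\ref{cut}) then give, for every $s>s_0$,
\[
a_i\le Y_i(s_0,s):=\frac{L^{-3}[P_{\Lambda^i}(s)-P_{\Lambda^i}(s_0)]+2B/L}{s-s_0}.
\]
Use this for both $s_1=\tau/L$ and $s_2=L^{-1/2}$, with $s_0$ smaller than either. By translation invariance,
\[
\E\min\{Y(s_0,s_1),Y(s_0,s_2)\}\ge p_{kL}'(s_0)\ge\frac{p_{kL}(s_0)-p_{kL}(0)}{s_0},
\]
where $Y$ refers to $\Lambda_L$. Let $k\to\infty$, and then $s_0\downarrow0$ by dominated convergence. We find $\E\min\{Y(0,s_1),Y(0,s_2)\}\ge p'(0+)$. Subtracting this from $\E Y(0,s_2)$ and using (\ref{cut}) gives
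\[
\E\,[Y(0,s_2)-Y(0,s_1)]_+\le\frac{p(s_2)-p(0)}{s_2}-p'(0+)+\frac{4B}{Ls_2}\longrightarrow0 .
\]
Moreover,
\[
Y(0,s_2)-Y(0,s_1)\ge\frac{\pi_L(s_2)-\pi_L(0)}{s_2}-\frac{\pi_L(s_1)-\pi_L(0)}{s_1}-\frac{2B}\tau .
\]
The same argument applies with $s$ replaced by $-s$. Adding the two estimates and using $[y+y']_+\le[y]_++[y']_+$ proves the lemma. $\square$

\medskip\noindent\textbf{Proof of Lemma 2.} Each effective coupling has the form $f_t(1+\eps\eta)$, where $f_t(y)=t_1Jy$ or $f_t(y)=t_2\gamma y+t_3/(\gamma y)$. For $I=[\beta_-,\beta_+]$, let $\mathcal U$ be given by $\beta_-/2<t_1,t_2<2\beta_+$ and $|t_3|<\beta_-\gamma^2/64$. On $\frac14\le y\le2$, $f_t$ is smooth and its derivative is bounded below by a positive constant. If $q_t$ is its inverse, the coupling has density
\[
\eps^{-1}\rho\big((q_t(z)-1)/\eps\big)\,q_t'(z),
\]
and $r_t$ is a product of two such densities.

Taylor's formula and $\rho\ge0$ give $\rho'^2\le2\|\rho''\|_\infty\rho$. Hence $\sqrt\rho$ is Lipschitz and $\int\rho'^2/\rho<\infty$. Differentiating the density, we obtain
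\[
\int\frac{|\nabla_tr_t|^2}{r_t}\le\frac C{\eps^2},\qquad\int|\nabla_t^2r_t|\le\frac C{\eps^2}.
\]

Let $\zeta_{ic}=\partial_i\log r_t$, evaluated on chain $c$. These variables are centered, independent between chains, and of variance at most $C/\eps^2$. The first derivative of $r_t^{\otimes m}$ is $r_t^{\otimes m}\sum_c\zeta_{ic}$, whose $L^1$ norm is at most $C\sqrt m/\eps$. A second derivative consists of $m$ terms containing $\partial_i\partial_jr_t$, together with $r_t^{\otimes m}\sum_{c\ne c'}\zeta_{ic}\zeta_{jc'}$. The last sum has second moment at most $Cm^2/\eps^4$. This proves (\ref{info}).

The function $\sqrt{r_t}$ is Lipschitz in $t$, has bounded support, and is differentiable at the given $t$ for almost every value of the couplings. By dominated convergence, $t\mapsto\sqrt{r_t}$ is differentiable in $L^2$.

Le Cam's theorem \cite[Theorem 7.2 and Example 6.5]{vdv} states that, for such a family, the log-likelihood ratio of $r_{t+h/\sqrt m}^{\otimes m}$ to $r_t^{\otimes m}$ is asymptotically normal with mean equal to minus half its variance. It follows that the two laws are mutually contiguous. Adjoining independent variables with a common law leaves the likelihood ratio unchanged. $\square$

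\medskip\noindent\textbf{Self-averaging.} Suppose that the partition is ergodic and that chains have zero density, in the sense that $L^{-6}\sum_{x,y\in\Lambda_L}\mathbb P(c(x)=c(y))\to0$. Cut $\Lambda_L$ into cubes of fixed side $\ell$, and average over the $\ell^3$ positions of the grid. Up to an error $B/\ell+O(\ell/L)$ in mean, $\pi_L$ is the spatial average of $\ell^{-3}P_{x+\Lambda_\ell}$.

Given the partition, two of these terms are independent unless a chain meets both cubes. The conditional variance of their average therefore tends to zero. Its conditional mean tends to $p_\ell$ by the ergodic theorem. Letting $\ell\to\infty$ gives $\pi_L\to p$ in mean. By convexity, the energy per site then converges in probability wherever $p$ is differentiable.

\end{document}
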